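\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sn}{\sqrt{n}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\Dl}{\mathcal{D}_{\lim}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of the Diffusion Limit for the $\Delta_{(i)}/GI/1$ Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $\Delta_{(i)}/GI/1$ queue, $n$ customers choose i.i.d.\ arrival times
and are served in order by one server. Honnappa, Jain and Ward showed that the
centered and scaled queue length and idle time converge jointly, in the strong
$M_1$ topology, to a limit given by a directional derivative of the Skorokhod
reflection map. They take the $M_1$ convergence of the difference quotients of
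that map from a theorem of Whitt. We give a short proof that assumes no result
about derivatives of the reflection map. It rests on one elementary inequality:
the $M_1$ oscillation of the difference of two regulators is at most the
modulus of continuity of the difference of their inputs. The bound does not
involve the fluid netput, so the operating regimes of the queue and the jumps
of the limit never have to be located. The arrival distribution need only be
continuous.
\end{abstract}

\section{Introduction}\label{sec:intro}

Classical heavy-traffic theorems describe a queue that stays near critical
load, and their limits are usually continuous. A queue fed by a finite
population behaves differently. It may fill, drain and idle several times
before the last customer leaves, and its diffusion limit can jump when one
regime gives way to another. These jumps are the obstacle to proving a limit
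theorem for the whole sample path.

The $\Delta_{(i)}/GI/1$ queue of Honnappa, Jain and Ward \cite{HJW} is the basic
model of this kind. Their main result \cite[Theorem 2]{HJW} is a joint
diffusion limit for the queue length and the idle time, as the population and
the service rate grow together. Both processes can be expressed through
\[
\Psi(\sn\,\bar X+\hat X^n)-\Psi(\sn\,\bar X),
\]
where $\Psi$ is the Skorokhod regulator, $\bar X$ is the fluid netput, and
$\hat X^n$ is a fluctuation with a continuous limit. At a fixed time this
difference converges by a compactness argument. For $M_1$ convergence one must
also rule out narrow spikes, although the input $\sn\,\bar X$ becomes
arbitrarily steep.

In this paper we rule them out by comparing two suprema term by term. The
comparison shows that a spike of $\Psi(x+y)-\Psi(x)$ is no higher than the
oscillation of $y$ over the same interval, \emph{whatever $x$ may be}
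(Lemma~\ref{lem:osc}). This one bound gives the $M_1$ convergence, the joint
convergence of the two processes, and the path regularity of the limit. The
results we quote are the functional central limit theorems for empirical and
renewal processes, the almost sure representation theorem, and Skorokhod's
general criterion for $M_1$ convergence. None of them concerns reflection.

After a review of earlier work, Section~\ref{sec:prelim} sets out the model and
the quoted results. Section~\ref{sec:fluid} derives the reflection
representation and the fluid limit of the busy time.
Section~\ref{sec:diffusion} proves the oscillation bound and the theorem.
Section~\ref{sec:example} works out an example, and
Section~\ref{sec:conclusion} concludes. The appendix proves the lemma that
identifies the limit.

\subsection{Related Literature}

Finite-population queues were studied by Newell \cite{Ne82} and Louchard
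\cite{Lo94}, who obtained approximations within individual regimes. The
process-level theorem, and the decomposition of the queue length that we use,
are due to \cite{HJW}. Chakraborty and Honnappa \cite{CH} later proved strong
embeddings under an exponential moment condition. Their approximating processes
depend on $n$, so passing to the limit again requires differentiating the
reflection map. Bet \cite{Bet} gives a simple treatment of a different,
critical scaling, in which the limit is continuous.

The directional derivative of the reflection map entered queueing theory with
Mandelbaum and Massey \cite[Lemma 5.2]{MM}. The work closest to ours is
Chapter~9 of Whitt's supplement \cite{WhS}, whose Theorem~9.5.1 supplies the
$M_1$ convergence in \cite{HJW}. As we recall these two sources, the first
assumes that the limit has locally finitely many jumps. The second also covers
discontinuous inputs, and proceeds by classifying time points according to the
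behavior of the running supremum and by piecewise-constant approximation. The
scheme of proving pointwise convergence and then upgrading it to $M_1$ is
theirs, and we do not claim the idea that the quotients are nearly monotone
near a jump. Our contribution is to express that idea as a single inequality,
valid for every $n$ and every interval, which makes classification and
approximation unnecessary.

The other ingredients are known. The pointwise formula for the derivative of a
maximum goes back to Danskin \cite{Da}. Termwise comparison of suprema is the
usual proof that $\Psi$ is Lipschitz, and related comparison properties appear
in \cite{KLRS}. The path regularity that we reprove in
Lemma~\ref{lem:limit}(ii) is recorded in \cite[Proposition 6.1]{LR}; see also
\cite{MR}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.} Time runs over $[-T_0,\infty)$, where $T_0\ge0$.
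We write $t^+=t\vee0$, $|\cdot|$ for the maximum norm on $\mathbb R^k$, and
$\|z\|_L=\sup_{t\le L}|z(t)|$ for $L>0$. Uniform convergence on compact sets is
abbreviated u.o.c. A real path belongs to $\Dl$ if it has finite one-sided
limits, is right-continuous at $-T_0$, and is left- or right-continuous at each
later time. The completed graph of an $\mathbb R^k$-valued path $z$ joins
$z(t-)$ to $z(t+)$ by a straight segment. The strong $M_1$ topology, $SM_1$,
compares paths through their completed graphs \cite[Chapter 12]{Wh}, so it does
not distinguish $z$ from its right-continuous version $t\mapsto z(t+)$.

The modulus of continuity and the $M_1$ oscillation are
\begin{align*}
\omega_L(z,\delta)&=\sup\{|z(t)-z(s)| : s<t\le L,\ t-s\le\delta\},\\
w_L(z,\delta)&=\sup\{\dist(z(t_2),[z(t_1),z(t_3)]) :
   t_1<t_2<t_3\le L,\ t_3-t_1\le\delta\},
\end{align*}
where $[z(t_1),z(t_3)]$ is the segment between the two points. For a locally
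bounded real path $z$, let
\[
\Psi(z)(t)=\sup_{-T_0\le s\le t}(-z(s)),\qquad \Phi(z)=z+\Psi(z).
\]
The netput paths below start at $0$, so for them this is the usual reflection
map. Since $|\sup_i a_i-\sup_i b_i|\le\sup_i|a_i-b_i|$, we have
\begin{equation}\label{eq:lip}
\|\Psi(x+y)-\Psi(x)\|_L\le\|y\|_L .
\end{equation}

\subsection{The Queueing Model}

The arrival times $T_1,\dots,T_n$ are i.i.d.\ with a continuous distribution
function $F$ such that $F(-T_0)=0$. Independently of them,
$\nu_1,\nu_2,\dots$ are i.i.d.\ and positive, with mean $1/\mu$ and finite
variance $\sigma^2$. The system is initially empty, the server opens at time
$0$, and the $i$th service takes time $\nu_i/n$. The arrival and service
processes are
\[
A^n(t)=\sum_{i=1}^n\mathbf 1_{\{T_i\le t\}},\qquad
S^n(t)=\max\{m\ge0:\nu_1+\dots+\nu_m\le nt\}\quad(t\ge0).
\]
The queue length, busy time and idle time satisfy
\begin{equation}\label{eq:model}
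Q^n(t)=A^n(t)-S^n(B^n(t))\ge0,\qquad
B^n(t)=\int_0^{t^+}\mathbf 1_{\{Q^n(s)>0\}}\,ds,\qquad
I^n(t)=t^+-B^n(t).
\end{equation}
This is the model of \cite{HJW}, without the assumptions that $F$ has compact
support and a continuous density. Positivity of the $\nu_i$ is implicit there,
since otherwise $A^n-S^n\circ B^n$ can be negative.

\subsection{Basic results}

Let $\hat A^n(t)=\sn\,(A^n(t)/n-F(t))$ and
$\hat S^n(t)=\sn\,(S^n(t)/n-\mu t)$. The following two propositions collect the
results that we quote.

\begin{proposition}\label{prop:fclt}
There are copies of the pairs $(A^n,S^n)$ on one probability space, together
with a standard Brownian bridge $W^0$ and an independent standard Brownian
motion $W$, such that almost surely
\[
\hat A^n\to W^0\circ F\quad\text{and}\quad \hat S^n\to\sigma\mu^{3/2}W
\qquad\text{u.o.c.}
\]
\end{proposition}

\begin{proposition}[Skorokhod's criterion]\label{prop:m1}
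Let $z_n$ be c\`adl\`ag $\mathbb R^k$-valued paths, and let the coordinates of
$z$ lie in $\Dl$. Suppose that $z_n(t)\to z(t)$ for every $t$, and that
$\lim_{\delta\downarrow0}\limsup_{n}w_L(z_n,\delta)=0$ for every $L$. Then
$z_n\to z$ in $SM_1$.
\end{proposition}

\noindent\textbf{Remarks.} 1. Proposition~\ref{prop:fclt} combines Donsker's
theorem for the uniform variables $F(T_i)$ with the functional central limit
theorem for renewal processes \cite[Section 14]{Bi}. The convergence is joint
by independence. One then applies the almost sure representation theorem
\cite[Theorem 6.7]{Bi} in the $J_1$ topology, where convergence to a continuous
limit is u.o.c. The arrival and service times can be read from the jumps of
$A^n$ and $S^n$, so the queue built from the copies has the original law. We
work with these copies from now on.

\smallskip
\noindent 2. On a compact interval and for a c\`adl\`ag limit,
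Proposition~\ref{prop:m1} is \cite[2.4.1]{Sk56}, or
\cite[Theorem 12.5.1(iv)]{Wh}. There, pointwise convergence is required only on
a dense set containing the endpoints. We apply that statement to the
right-continuous version of $z$ on $[-T_0,L]$, for each continuity point $L$ of
$z$. Convergence on all these intervals is convergence on the half-line
\cite[Section 12.9]{Wh}.

\section{Fluid Approximations}\label{sec:fluid}

The fluid netput, queue length and busy time are the continuous functions
\[
\bar X(t)=F(t)-\mu t^+,\qquad \bar Q=\Phi(\bar X),\qquad
\bar B(t)=t^+-\Psi(\bar X)(t)/\mu .
\]
The corresponding fluctuations are
\[
\hat X^n=\hat A^n-\hat S^n\circ B^n,\qquad
\hat Q^n=Q^n/\sn-\sn\,\bar Q,\qquad
\tY^n=\sn\,\mu I^n-\sn\,\Psi(\bar X).
\]
The next lemma is Skorokhod's \cite{Sk61}, applied to this queue.

\begin{lemma}\label{lem:rep}
Let $z=\sn\,\bar X+\hat X^n$. There is exactly one continuous nondecreasing
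path $\ell$ with $\ell(-T_0)=0$ and $z+\ell\ge0$ that is constant on every
interval where $z+\ell>0$. It is $\ell=\sn\,\mu I^n=\Psi(z)$, and
$Q^n/\sn=\Phi(z)$. Consequently,
\begin{equation}\label{eq:rep}
\tY^n=\Psi(\sn\,\bar X+\hat X^n)-\Psi(\sn\,\bar X),\qquad
\hat Q^n=\hat X^n+\tY^n .
\end{equation}
\end{lemma}

\begin{proof}
Substituting the definitions gives $Q^n/\sn=z+\sn\,\mu I^n$. Hence
$\sn\,\mu I^n$ has the listed properties, by \eqref{eq:model}. Let $\ell$ be
any path that has them. For $s\le t$ we have $-z(s)\le\ell(s)\le\ell(t)$, so
$\Psi(z)(t)\le\ell(t)$. Conversely, $z+\ell$ vanishes at $-T_0$. Choose zeros
$s_j\le t$ of $z+\ell$ that tend to the supremum $u$ of its zeros in
$[-T_0,t]$. Then $\ell(t)=\ell(u)=\lim_j(-z(s_j))\le\Psi(z)(t)$. Thus
$\ell=\Psi(z)$, and \eqref{eq:rep} follows because
$\Psi(\sn\,\bar X)=\sn\,\Psi(\bar X)$.
\end{proof}

\begin{corollary}\label{cor:busy}
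Almost surely, $B^n\to\bar B$ u.o.c., and
\begin{equation}\label{eq:Xhat}
\hat X^n\to\hat X:=W^0\circ F-\sigma\mu^{3/2}\,W\circ\bar B\qquad\text{u.o.c.}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:rep}, \eqref{eq:lip} and $0\le B^n(t)\le t^+$,
\[
\sn\,\mu\,\|\bar B-B^n\|_L=\|\tY^n\|_L\le\|\hat X^n\|_L
\le\|\hat A^n\|_L+\|\hat S^n\|_L .
\]
The right side is bounded in $n$ by Proposition~\ref{prop:fclt}, so
$B^n\to\bar B$. That proposition and the uniform continuity of $W$ on $[0,L]$
then give \eqref{eq:Xhat}.
\end{proof}

\section{Diffusion Approximations}\label{sec:diffusion}

\subsection{An Oscillation Bound}

\begin{lemma}\label{lem:osc}
Let $x$ and $y$ be locally bounded real paths, and let $g=\Psi(x+y)-\Psi(x)$.
For all $t_1<t_2<t_3$,
\begin{equation}\label{eq:three}
\dist\bigl(g(t_2),[g(t_1),g(t_3)]\bigr)\le
\sup_{[t_1,t_3]}y-\inf_{[t_1,t_3]}y .
\end{equation}
\end{lemma}

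\begin{proof}
Let $\alpha$ and $\beta$ be the infimum and supremum of $-y$ on $[t_1,t_3]$.
For $t_1\le s<t\le t_3$,
\begin{align*}
\Psi(x+y)(t)&=\Psi(x+y)(s)\vee\sup_{s\le r\le t}\bigl(-x(r)-y(r)\bigr),\\
\Psi(x)(t)&=\Psi(x)(s)\vee\sup_{s\le r\le t}\bigl(-x(r)\bigr).
\end{align*}
Corresponding terms on the right differ by $g(s)$ or by
$-y(r)\in[\alpha,\beta]$. A difference of two suprema lies between the infimum
and the supremum of the termwise differences, so
\begin{equation}\label{eq:between}
g(s)\wedge\alpha\le g(t)\le g(s)\vee\beta .
\end{equation}
Thus a rise of $g$ ends at or below $\beta$, and a fall ends at or above
$\alpha$.

If $g(t_2)$ is larger than both $g(t_1)$ and $g(t_3)$, it follows that
$\alpha\le g(t_3)<g(t_2)\le\beta$. If it is smaller than both, it follows that
$\alpha\le g(t_2)<g(t_3)\le\beta$. In either case
$|g(t_2)-g(t_3)|\le\beta-\alpha$. In all other cases the left side of
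\eqref{eq:three} is zero.
\end{proof}

\noindent\textbf{Remarks.} 1. The right side of \eqref{eq:three} does not
depend on $x$, so replacing $x$ by $\sn\,x$ costs nothing.

\smallskip
\noindent 2. If $y$ is constant on an interval, \eqref{eq:between} says that
the gap $\Phi(x+y)-\Phi(x)=y+g$ moves monotonically toward zero there. This is
the familiar fact that two queues receiving the same input can only approach
each other.

\subsection{Queue Length Process}

For a continuous path $x$, let
$\nabla^x_t=\{s\in[-T_0,t]:x(s)=-\Psi(x)(t)\}$. This is the nonempty compact
set on which $x$ attains its minimum over $[-T_0,t]$. The following lemma,
proved in the appendix, identifies the limit.

\begin{lemma}\label{lem:limit}
Let $x$ and $y$ be continuous, and let $g(t)=\max_{s\in\nabla^x_t}(-y(s))$.
\begin{enumerate}
\item[(i)] If $y_n\to y$ u.o.c., then
$\Psi(\sn\,x+y_n)(t)-\Psi(\sn\,x)(t)\to g(t)$ for every $t$.
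\item[(ii)] The path $g$ lies in $\Dl$, and $g(t)=g(t-)\vee g(t+)$ for
$t>-T_0$.
\end{enumerate}
\end{lemma}

We can now prove Theorem~2 of \cite{HJW}.

\begin{theorem}[Diffusion Limit]\label{thm:main}
The pair $(\hat Q^n,\tY^n)$ has the unique reflection representation
\[
(\hat Q^n,\tY^n)=\Bigl(\Phi(\hat X^n+\sn\,\bar X)-\sn\,\bar Q,\
\Psi(\hat X^n+\sn\,\bar X)-\sn\,\Psi(\bar X)\Bigr).
\]
As $n\to\infty$,
\[
(\hat Q^n,\tY^n)\Rightarrow(\hat X+\tY,\tY)\quad\text{in }
(\Dl\times\Dl,SM_1),
\]
where $\hat X(t)=W^0(F(t))-\sigma\mu^{3/2}W(\bar B(t))$ and
$\tY(t)=\max_{s\in\nabla^{\bar X}_t}(-\hat X(s))$.
\end{theorem}

\begin{proof}
The representation and its uniqueness are Lemma~\ref{lem:rep}. Fix a sample
point at which \eqref{eq:Xhat} holds, and write $U^n=(\hat Q^n,\tY^n)$. By
\eqref{eq:rep} and Lemma~\ref{lem:limit}, the c\`adl\`ag paths $U^n$ converge
at every time to $(\hat X+\tY,\tY)$, whose coordinates lie in $\Dl$.

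Let $t_1<t_2<t_3\le L$ with $t_3-t_1\le\delta$. Lemma~\ref{lem:osc}, with
$x=\sn\,\bar X$ and $y=\hat X^n$, gives $\theta\in[0,1]$ such that
\[
\bigl|\tY^n(t_2)-\theta\,\tY^n(t_1)-(1-\theta)\,\tY^n(t_3)\bigr|
\le\omega_L(\hat X^n,\delta).
\]
By the definition of $\omega_L$, the same inequality holds with $\hat X^n$ in
place of $\tY^n$, for the same $\theta$. Since $\hat Q^n=\hat X^n+\tY^n$, we
obtain
\[
w_L(U^n,\delta)\le2\,\omega_L(\hat X^n,\delta)
\le2\,\omega_L(\hat X,\delta)+4\,\|\hat X^n-\hat X\|_L .
\]
As $\hat X$ is continuous, the right side vanishes when $n\to\infty$ and then
$\delta\downarrow0$. Proposition~\ref{prop:m1} gives $U^n\to(\hat X+\tY,\tY)$
in $SM_1$. This holds almost surely, so the limit is measurable and the
convergence also holds in distribution.
\end{proof}

\noindent\textbf{Remarks.} 1. The $M_1$ topology does not see the value of the
limit at a jump. The proof does: it shows that the finite-dimensional
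distributions converge at all times, including jump times.

\smallskip
\noindent 2. Besides Theorem~9.5.1 of \cite{WhS}, the argument in \cite{HJW}
uses a separate fluid limit theorem and the continuity of addition in $SM_1$.
Here the first is replaced by the display in the proof of
Corollary~\ref{cor:busy}, and the second by using one $\theta$ for both
coordinates.

\section{An Example}\label{sec:example}

Because $F$ need not have compact support, Theorem~\ref{thm:main} covers the
exponential arrival distribution, whose diffusion limit is stated as a
conjecture in \cite[Section 7.2]{HJW}. Take $T_0=0$ and
$F(t)=1-e^{-\lambda t}$, and write $\hat Q=\hat X+\tY$.

If $\mu\ge\lambda$, then $\bar X$ is strictly decreasing, so
$\nabla^{\bar X}_t=\{t\}$ and $\hat Q\equiv0$. If $\mu<\lambda$, the strictly
concave function $\bar X$ has a single positive zero $\tau$. The set
$\nabla^{\bar X}_t$ is then $\{0\}$ for $t<\tau$, $\{0,\tau\}$ for $t=\tau$,
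and $\{t\}$ for $t>\tau$. Also, $\bar B(t)=t$ on $[0,\tau]$. Hence
\[
\hat Q(t)=\begin{cases}
W^0(F(t))-\sigma\mu^{3/2}W(t), & t<\tau,\\
\bigl(W^0(F(\tau))-\sigma\mu^{3/2}W(\tau)\bigr)^+, & t=\tau,\\
0, & t>\tau,
\end{cases}
\]
which is the conjectured formula.

\section{Conclusions and Future Work}\label{sec:conclusion}

The $M_1$ convergence in the diffusion limit of the $\Delta_{(i)}/GI/1$ queue
comes down to inequality \eqref{eq:three}. Section~\ref{sec:diffusion} uses
only the representation \eqref{eq:rep}, the continuity of $\bar X$, and the
convergence of $\hat X^n$ to a continuous limit. It therefore applies to any
single-server model with these three properties. For networks the derivative
can be discontinuous from both sides at one time \cite{MR,HJ}, so
Lemma~\ref{lem:osc} cannot carry over unchanged. It would be useful to know for
which networks and fluid inputs a bound of this kind survives.

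\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:limit}.}

(i) By \eqref{eq:lip} we may take $y_n=y$. Let
$h_n=\Psi(\sn\,x+y)-\Psi(\sn\,x)$, fix $t$, and put $d(s)=x(s)+\Psi(x)(t)$. On
$[-T_0,t]$ the continuous function $d$ is nonnegative and vanishes exactly on
$\nabla^x_t$, and
\[
h_n(t)=\max_{s\le t}\bigl(-y(s)-\sn\,d(s)\bigr).
\]
So $h_n(t)$ is nonincreasing in $n$ and is at least $g(t)$. Let $s_n$ attain
the maximum. Then $\sn\,d(s_n)\le-y(s_n)-g(t)$ is bounded, so any limit point
$s$ of $(s_n)$ lies in $\nabla^x_t$. Since $h_n(t)\le-y(s_n)$, we get
$\lim_n h_n(t)\le-y(s)\le g(t)$. Thus $h_n(t)\downarrow g(t)$.

\smallskip
\noindent(ii) Since $g(t)$ is a value of $-y$ on $[-T_0,t]$, the path $g$ is
locally bounded and right-continuous at $-T_0$. Each $h_n$ satisfies
\eqref{eq:three}, so $g$ does too, and the right side of \eqref{eq:three} tends
to zero as $t_1$ and $t_3$ approach a common point.

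Suppose that $g$ has no limit from one side at $t$. Then there are $a<b$, and
times $t_1<t_2<t_3$ arbitrarily close to $t$ on that side, with
$g(t_1),g(t_3)<a$ and $g(t_2)>b$. This contradicts \eqref{eq:three}, so the
one-sided limits exist.

For $t>-T_0$, take $t_2=t$ in \eqref{eq:three} and let $t_1\uparrow t$ and
$t_3\downarrow t$. This gives $g(t)\le g(t-)\vee g(t+)$. The reverse inequality
holds because $g$, as a decreasing limit of the continuous functions $h_n$, is
upper semicontinuous. Hence $g(t)$ equals one of its one-sided limits, and
$g\in\Dl$. \qed

\begin{thebibliography}{99}

\bibitem{HJW} H. Honnappa, R. Jain and A. R. Ward. A queueing model with
independent arrivals, and its fluid and diffusion limits. \emph{Queueing
Systems} 80 (2015), 71--103. Numbering follows arXiv:1206.0720.

\bibitem{Ne82} G. F. Newell. \emph{Applications of Queueing Theory}, 2nd ed.
Chapman and Hall, 1982.

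\bibitem{Lo94} G. Louchard. Large finite population queueing systems. The
single-server model. \emph{Stochastic Process. Appl.} 53 (1994), 117--145.

\bibitem{CH} P. Chakraborty and H. Honnappa. Strong embeddings for transitory
queueing models. arXiv:1906.06740.

\bibitem{Bet} G. Bet. An alternative approach to heavy-traffic limits for
finite-pool queues. \emph{Queueing Systems} 95 (2020), 121--144.

\bibitem{MM} A. Mandelbaum and W. A. Massey. Strong approximations for
time-dependent queues. \emph{Math. Oper. Res.} 20 (1995), 33--64.

\bibitem{WhS} W. Whitt. \emph{Internet Supplement to Stochastic-Process
Limits}, 2002.

\bibitem{Da} J. M. Danskin. The theory of max-min, with applications.
\emph{SIAM J. Appl. Math.} 14 (1966), 641--664.

\bibitem{KLRS} \L. Kruk, J. Lehoczky, K. Ramanan and S. Shreve. An explicit
formula for the Skorokhod map on $[0,a]$. \emph{Ann. Probab.} 35 (2007),
1740--1768.

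\bibitem{LR} D. Lipshutz and K. Ramanan. On directional derivatives of
Skorokhod maps in convex polyhedral domains. \emph{Ann. Appl. Probab.} 28
(2018), 688--750. Numbering follows arXiv:1602.01860.

\bibitem{MR} A. Mandelbaum and K. Ramanan. Directional derivatives of oblique
reflection maps. \emph{Math. Oper. Res.} 35 (2010), 527--558.

\bibitem{Wh} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\bibitem{Bi} P. Billingsley. \emph{Convergence of Probability Measures},
2nd ed. Wiley, 1999.

\bibitem{Sk56} A. V. Skorokhod. Limit theorems for stochastic processes.
\emph{Theory Probab. Appl.} 1 (1956), 261--290.

\bibitem{Sk61} A. V. Skorokhod. Stochastic equations for diffusion processes in
a bounded region. \emph{Theory Probab. Appl.} 6 (1961), 264--274.

\bibitem{HJ} H. Honnappa and R. Jain. Transitory queueing networks.
arXiv:1708.05921.

\end{thebibliography}
\end{document}
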